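\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}

\title{Incompressible fillings via degree one maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Avramidi's theorem that, for a torsion free subgroup of finite index in $\SL(\mathbb Z^{4k})$, no filling of the Borel--Serre boundary can be homotoped into that boundary. The main point is that a $\pi_1$-injective filling with such a homotopy would be aspherical, by Poincar\'e duality. This is impossible, because a group of units of rank $4k-1$ acts freely on the Tits building, which has dimension $4k-2$. We also extend the theorem to $\SL(\mathbb Z^m)$ for all $m\geq4$.
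\end{abstract}

\maketitle

\section*{Introduction}

Suppose that a closed, connected manifold $\partial$ is the boundary of a compact manifold $M$, and write $i:\partial\hookrightarrow M$ for the inclusion. One calls $M$ a {\it filling} of $\partial$. It need not be orientable. A {\it compression} is a map $c:M\to\partial$ such that $ic$ is homotopic to the identity of $M$, and a filling that has one is {\it compressible}. Thus a solid torus is compressible, since it can be pushed onto a longitude, and a M\"obius band is not. Avramidi showed that certain locally symmetric spaces have boundaries with no compressible filling.

\begin{theorem}[{\cite[Theorem 1]{avramidi}}]\label{main}
Suppose that $m=4k$ and that $\Gamma$ is a torsion free subgroup of finite index in $\SL(\mathbb Z^m)$. Denote by $(N,\partial)$ the Borel--Serre compactification of $\Gamma\backslash\SL(\mathbb R^m)/\SO(m)$. Then no filling of $\partial$ is compressible.
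\end{theorem}

This note gives a simpler proof. As in \cite{avramidi}, the normal subgroup theorem leaves two kinds of fillings to rule out: those for which $i$ is $\pi_1$-injective, and the simply connected ones.

\subsection*{$\pi_1$-injective fillings}
Let $C$ be the rational Tits building. Its simplices are the flags of nonzero proper subspaces of $\mathbb Q^m$, so $\dim C=m-2$. Avramidi bounds the homological dimension of the common stabilizer of any two disjoint flags, showing that $C$ is a ``small singular model''. He then uses spectral sequences to compute the top equivariant homology of $C\times C$, and obstructs compressions with the class of the diagonal \cite[Sections 1, 2 and 4]{avramidi}. This is nearly all of the work in his proof. We replace it by the following two propositions.

\begin{proposition}\label{aspherical}
Let $\partial$ be any closed, connected manifold that has an aspherical filling $N$ with $\pi_1\partial\to\pi_1N$ an isomorphism. Then every compressible, $\pi_1$-injective filling of $\partial$ is aspherical.
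\end{proposition}

\begin{proposition}\label{units}
For $m\geq3$, every torsion free subgroup $\Gamma$ of finite index in $\SL(\mathbb Z^m)$ contains a subgroup $A\cong\mathbb Z^{m-1}$ that acts freely on $C$.
\end{proposition}

Together they turn a compression into a way of factoring the identity of the $(m-1)$-torus, up to homotopy, through the $(m-2)$-complex $C/A$.

\subsection*{Simply connected fillings}
These are excluded by their Euler characteristic. The idea is taken from \cite[Section 5]{avramidi}, and we only shorten the count.

\begin{remark}
Mapping a torus to the Tits building is the method of Pettet and Souto \cite{pettetsouto}, who proved that no periodic maximal flat in a finite volume locally symmetric manifold can be homotoped into the end. They follow McMullen \cite{mcmullen} and use his theorem on covers of tori. We need only one flat, and choose it generic enough that a dimension count suffices. Their result concerns the single filling $N$, and small singular models were Avramidi's means of reaching all the others. The new step here is Proposition \ref{aspherical}, which makes the torus argument apply to them as well. Its proof adapts the classical argument that degree one maps are surjective on homology \cite[Chapter 2]{wall}. We do not reprove the general results of \cite{avramidi} on small singular models or their applications to moduli spaces.
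\end{remark}

\subsection*{Other values of $m$}
Only the Euler characteristic count uses that $m$ is divisible by four. In the last section, which is not needed for Theorem \ref{main}, we remove this restriction by quoting known results on the cohomology of $\SL(\mathbb Z^m)$.

\begin{theorem}\label{allm}
The conclusion of Theorem \ref{main} holds for every $m\geq4$.
\end{theorem}

\subsection*{Background}
Let $m\geq4$, and let $\Gamma$ and $(N,\partial)$ be defined as in Theorem \ref{main}. Put $n=\dim N=m(m+1)/2-1$. Besides textbook topology and number theory, the proof of Theorem \ref{main} uses three classical facts. The proof in \cite{avramidi} relies on them too.
\begin{itemize}
\item[(a)] (Borel--Serre, Solomon--Tits \cite[Sections 8 and 9]{borelserre}.) The manifold $N$ is compact and aspherical, with fundamental group $\Gamma$. The boundary $\widetilde\partial$ of its universal cover is homotopy equivalent to a wedge of $(m-2)$-spheres, and there is a $\Gamma$-map $\widetilde\partial\to C$.\footnote{The building $C$ is the nerve of the locally finite cover of $\widetilde\partial$ by its closed top dimensional faces. An equivariant partition of unity, subordinate to a slight thickening of this cover, gives the map. See also \cite[Section 3]{pettetsouto}.} In particular, $\widetilde\partial$ is simply connected and $\pi_1\partial\to\pi_1N$ is an isomorphism.
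\item[(b)] (Margulis \cite[Chapter IV]{margulis}.) Every nontrivial normal subgroup of $\Gamma$ has finite index.
\item[(c)] (Harder \cite{harder}.) The Euler characteristic $\chi(N)$ is zero.
\end{itemize}

\section{Compressible fillings are aspherical (Proof of Proposition \ref{aspherical})}\label{degreeone}

Let $M$ be a compressible, $\pi_1$-injective filling and put $\Gamma=\pi_1\partial$. The compression shows that $M$ is connected and that $i$ is $\pi_1$-surjective. So $\pi_1M=\Gamma=\pi_1N$, and the universal covers $\widetilde M$ and $\widetilde N$ have the same boundary $\widetilde\partial$. We use two maps.
\begin{itemize}
\item Lifting a homotopy from $id_M$ to $ic$ gives a $\Gamma$-homotopy from $id_{\widetilde M}$ to a $\Gamma$-map $\widetilde c:\widetilde M\to\widetilde\partial$.
\item Since $\widetilde N$ is contractible and $\Gamma$ acts freely on $\widetilde M$, the identity of $\widetilde\partial$ extends, one orbit of cells at a time,\footnote{If $M$ is only a topological manifold, use a relative CW complex that is homotopy equivalent to $M$ rel $\partial$.} to a $\Gamma$-map $g:\widetilde M\to\widetilde N$. This map is proper, because both actions are proper and cocompact.
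\end{itemize}

Let $W$ be either $\widetilde M$ or $\widetilde N$, and let $n$ be its dimension. It is simply connected, hence orientable, and Poincar\'e duality gives a square
$$
\begin{CD}
H_c^{n-1-j}(W)@>>>H_c^{n-1-j}(\widetilde\partial)\\
@V{\cong}VV @VV{\cong}V\\
H_{j+1}(W,\widetilde\partial)@>>>H_j(\widetilde\partial)
\end{CD}
$$
that commutes up to sign. Thus {\it a cycle in $\widetilde\partial$ bounds in $W$ if and only if its Poincar\'e dual extends to a compactly supported class on $W$.}

For $j>0$, every $j$-cycle in $\widetilde\partial$ bounds in the contractible manifold $\widetilde N$, so its dual extends over $\widetilde N$. Pulling back by the proper map $g$ gives an extension over $\widetilde M$, so the cycle bounds in $\widetilde M$. Hence $H_j(\widetilde\partial)\to H_j(\widetilde M)$ is zero. It is also onto, since $\widetilde c_*$ is a right inverse. Therefore $H_j(\widetilde M)=0$ for all $j>0$, and the simply connected manifold $\widetilde M$ is contractible.\qed

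\section{Units act freely on flags (Proof of Proposition \ref{units})}

\subsection*{The field}
We need a totally real number field $F$ of degree $m$ whose only proper subfield is $\mathbb Q$. Such fields are well known, and we recall a construction going back to van der Waerden. By the Chinese remainder theorem, there is $r\in\mathbb Z[x]$ of degree less than $m$ such that $x^m+r(x)$ is irreducible mod $2$ and has irreducible factors of degrees $1$ and $m-1$ mod $3$. For $t$ a multiple of $6$, the polynomial
$$
p(x)=(x-t)(x-2t)\cdots(x-mt)+r(x)
$$
has the same two reductions. If $t$ is large then all its roots are real, because $t^{-m}p(tx)$ tends to $(x-1)\cdots(x-m)$. Its Galois group is transitive by the reduction mod $2$, and contains an $(m-1)$-cycle by the reduction mod $3$.\footnote{This is Dedekind's theorem: if a monic integer polynomial is a product of distinct irreducibles modulo a prime, then their degrees are the cycle lengths of an element of its Galois group.} So the Galois group is doubly transitive, and the stabilizer of a root is a maximal subgroup. By the Galois correspondence, $F=\mathbb Q[x]/(p)$ is as required.

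\subsection*{The action}
Choose a basis of the ring of integers $\mathcal O$ of $F$. It identifies $F$ with $\mathbb Q^m$, and identifies $\mathcal O^\times$, acting by multiplication, with a subgroup of $\GL(\mathbb Z^m)$. Dirichlet's unit theorem says that $\mathcal O^\times\cong\{\pm1\}\times\mathbb Z^{m-1}$. The subgroup $A:=\Gamma\cap\mathcal O^\times$ is torsion free and has finite index in $\mathcal O^\times$, so $A\cong\mathbb Z^{m-1}$.

A nontrivial element $a\in A$ is a unit other than $\pm1$. So it is irrational, and $\mathbb Q[a]=F$. Any $a$-invariant $\mathbb Q$-subspace of $F$ is therefore an ideal, and equals $0$ or $F$. An element that preserves a flag preserves each subspace in it, so $a$ preserves no simplex of $C$.\qed

\section{No compressible fillings (Proof of Theorem \ref{main})}\label{finish}

Suppose that $M$ is a filling of $\partial$ with a compression $c$. Then $M$ is connected, $i_*:\Gamma\to\pi_1M$ is surjective, and $c_*:\pi_1M\to\Gamma$ is injective. By (b), either $i_*$ is injective or $\pi_1M$ is finite. In the second case $\pi_1M$ is trivial, because it embeds in the torsion free group $\Gamma$.

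\subsection*{The $\pi_1$-injective case}
By Proposition \ref{aspherical}, $\widetilde M$ is contractible. Let the group $A\cong\mathbb Z^{m-1}$ of Proposition \ref{units} act on $\mathbb R^{m-1}$ by integer translations. Since $A$ acts freely on $C$, there is an $A$-map $C\to\mathbb R^{m-1}$. Together with the lifted compression and the map in (a), this gives $A$-maps
$$
\widetilde M\longrightarrow\widetilde\partial\longrightarrow C\longrightarrow\mathbb R^{m-1}.
$$
The two ends are contractible and $A$ acts on them by covering translations, so the induced composite
$$
\widetilde M/A\longrightarrow C/A\longrightarrow\mathbb T^{m-1}
$$
is a homotopy equivalence. This is impossible, since $H_{m-1}(\mathbb T^{m-1})\neq0$ and $C/A$ is a complex of dimension $m-2$.

\subsection*{The simply connected case}
Now $c$ lifts to a map $M\to\widetilde\partial$, so the identity of $H_*(M)$ factors through $H_*(\widetilde\partial)$. By (a),
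\begin{equation}\label{concentrated}
H_j(M)=0\quad\mbox{for }j\neq0,\ m-2.
\end{equation}
Since $m$ is even, this gives $\chi(M)\geq1$. On the other hand, $n=2k(4k+1)-1$ is odd, so the doubles of $M$ and $N$ have zero Euler characteristic. Hence $2\chi(M)=\chi(\partial)=2\chi(N)$, which is zero by (c). This contradiction completes the proof of Theorem \ref{main}.\qed

\section{A class in degree five (Proof of Theorem \ref{allm})}

We may assume $m\geq5$. Up to and including (\ref{concentrated}), Section \ref{finish} used only $m\geq4$. So it remains to exclude a simply connected filling $M$ that has a compression $c$ and satisfies (\ref{concentrated}). All coefficients below are rational.

The group $G=\SL(\mathbb Z^m)$ satisfies
\begin{equation}\label{known}
H^5(G)\neq0\qquad\mbox{and}\qquad H_{n-5}(G)=0.
\end{equation}
The first statement is the nonvanishing of the degree five Borel class for $m\geq5$; see \cite{franke}, or \cite[Theorem 1.1(iv)]{brown} with $g=5$. For $m\geq7$, the second holds because $n-5$ exceeds the virtual cohomological dimension $\binom m2$ of $G$ \cite[Section 11]{borelserre}. For $m=5$ and $6$, it says that $H_9(\SL(\mathbb Z^5))$ and $H_{15}(\SL(\mathbb Z^6))$ vanish, which is part of the computation in \cite{egs}.

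Let $(N_0,\partial_0)$ be the quotient of $(\widetilde N,\widetilde\partial)$ by $G$. It is a compact oriented orbifold with the rational homology of $G$. Duality and (\ref{known}) give $H^5(N_0,\partial_0)=0$, so $H^5(N_0)$ injects into $H^5(\partial_0)$. By transfer, the latter injects into $H^5(\partial)$. Since $\partial\to N_0$ factors through $N$, we obtain a nonzero class $u\in H^5(\partial)$ that extends over $N$.
\begin{itemize}
\item The composite $M\stackrel{c}{\to}\partial\hookrightarrow N$ is null homotopic, because $M$ is simply connected and $N$ is aspherical. So $c^*u=0$.
\item Since $n-6>m-2$, duality and (\ref{concentrated}) give $H^6(M,\partial)\cong H_{n-6}(M)=0$. So $u=i^*v$ for some $v\in H^5(M)$.
\end{itemize}
Then $v=c^*i^*v=c^*u=0$, and so $u=0$. This is a contradiction.\qed

\end{document}
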